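\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}{\par\noindent{\itshape Proof: }}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{On the Constant in the Capacity Scaling Law of the Two-Way Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two terminals with $M$ antennas exchange messages over Rayleigh fading channels through $K$ half-duplex relays with $N$ antennas each. Under a sum power constraint on the relays, the capacity in each direction is known to be $\frac M2\log K+O(1)$. We derive an upper bound that holds for arbitrary relay operations and for every division of time between the two phases, and that goes beyond the cut-set bound. When the total relay power tends to infinity, no faster than a small power of $K$, the bound is met by a regularized form of dual channel matching. This gives the whole capacity region in closed form up to $o(1)$, for all $M$ and $N$. For fixed relay power, we obtain bounds on the constant in the sum capacity that meet as the terminal power decreases or the relay power increases. The same converse shows that amplify and forward is optimal up to $o(1)$ in the symmetric Gaussian diamond network, at all fixed powers. The main tool is a dimension-free lower bound on the entropy of the noise forwarded by the relays.
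\end{abstract}

\section{Introduction}
We study the two-phase protocol of \cite{RW} for the multiple antenna two-way relay channel with $K$ relays. In the first phase the terminals $T_1$ and $T_2$ transmit together, each with power $P$. In the second phase the relays transmit with total power $P_R$, and each terminal uses its own message to help decode the other.

Vaze and Heath \cite[Theorem 1]{VH} proved that the capacity in each direction is $\frac M2\log K+O(1)$, extending the one-way result of \cite{BNOP}. Their lower bound uses an amplify and forward (AF) strategy called dual channel matching. Their upper bound is the cut-set bound, and the two differ in the constant term.

The constant has been identified for one-way networks in which a cut-set bound can be met. Gastpar and Vetterli \cite{GV} did this for single antennas. For Rayleigh fading, Oveis Gharan, Bayesteh and Khandani \cite{OBK} met the broadcast cut up to $o(1)$, assuming $N\ge M$, phases of equal length, and a total relay power growing faster than $\log^9K$. For general powers, the capacity of the symmetric diamond network \cite{SG} is known to within $1.8$ bits \cite{ND}, and that of general diamond networks to within $O(\log K)$ \cite{CO}. Converses stronger than the cut-set bound are available for one or two relays with digital links to the destination \cite{WBO,GLL}. Two-way beamformers have been optimized within the class of AF strategies \cite{VH,ZLCC,ZZC}. To our knowledge, no earlier converse gives the constant when the cut-set bound cannot be met.

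In this paper we prove such a converse. Suppose that $P_R\to\infty$ and $P_R\le K^{1/(25MN)}$. Theorem \ref{thm:main} shows that, up to $o(1)$ in the rates, the boundary of the capacity region is described by
\[
e^{2R_{12}/M},\ e^{2R_{21}/M}\le \frac{KPN\min\{N,M\}}{M^2},\qquad
e^{2R_{12}/M}+e^{2R_{21}/M}\le \frac{KPN\min\{N,2M\}}{M^2}.
\]
Thus the two directions compete when $N<2M$, although the broadcast cuts do not couple them. For $M=N=1$ the sum capacity is $\log(KP/2)+o(1)$. The cut-set bound with equal phases gives $\log(KP)$, and dual channel matching gives $\log(KP/3)$.

For fixed $P_R$, the same theorem places the constant in the sum capacity between two explicit numbers. Their difference vanishes as $P\to0$ or $P_R\to\infty$. We then ask whether AF is optimal up to $o(1)$ at all fixed powers. The answer is yes for the symmetric diamond network (Theorem \ref{thm:diamond}), and no for the two-way channel with a free division of time (Theorem \ref{thm:df}). We do not find the exact constant of the fading channel at general fixed $P$ and $P_R$.

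The converse replaces each relay by the linear part of its response to its own noise. Two facts justify this. The signal that adds coherently at a terminal is locally determined by these linear parts. The forwarded noise has essentially at least the entropy that they would produce. The block length tends to infinity before $K$ does, so both facts must hold uniformly in the dimension.

{\it Notation:} Logarithms are natural. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms, and $^*$ is the conjugate transpose. For a random vector or matrix, $\|u\|_2=(\E\|u\|_F^2)^{1/2}$. The symbol $\tO$ hides powers of $\log K$ and constants depending only on $M,N,P$. We put $\rho:=P/M$ and $\kappa:=1+\rho(N+2M)$.

{\it Organization:} Section \ref{sec:sys} gives the model, and Section \ref{sec:dcm} the achievable rates. Section \ref{sec:up} proves the upper bound and the main theorem. Section \ref{sec:fixed} examines AF at fixed powers, and Section \ref{sec:conc} concludes.

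\section{System and Channel Model}\label{sec:sys}
\subsection{System Model}
A time slot has $L=L_1+L_2$ channel uses. The terminals send codewords for independent uniform messages in the first $L_1$ uses, each with average power at most $P$. Each relay applies an arbitrary map to its $L_1$ received vectors and transmits in the last $L_2$ uses. The average total relay power in that phase is at most $P_R$. There is no direct path. A code occupies one slot, so there is no feedback from earlier slots.

For given channels, the capacity region $\mathcal C_K$ is the closure of the set of rate pairs $(R_{12},R_{21})$ achievable with vanishing error probability as $L\to\infty$. Any choice of $L_1,L_2$ is allowed. We write $C_{\rm sum}$ for the largest sum rate, and normalize the region as
\[
\mathcal S_K:=\left\{(s_{12},s_{21})=\frac{(e^{2R_{12}/M},\,e^{2R_{21}/M})}{K\rho}:\ (R_{12},R_{21})\in\mathcal C_K\right\}.
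\]

\subsection{Channel and Signal Model}
As in \cite{VH}, relay $k$ receives $r_k$ and sends $t_k$, where
\[
r_k=H_kx_1+G_k^rx_2+n_k,\qquad y_2=\sum_kG_kt_k+z_2,\qquad y_1=\sum_kH_k^rt_k+z_1 .
\]
The matrices $H_k,G_k^r\in\mathbb C^{N\times M}$ and $G_k,H_k^r\in\mathbb C^{M\times N}$, $k\ge1$, and all noises have i.i.d.\ $\mathcal{CN}(0,1)$ entries. The matrices are constant over the slot. Statements made with probability one (w.p.1) refer to their distribution. The upper bound allows every node to know every channel. The lower bound needs only local channel knowledge at the relays, and channel knowledge at the terminals for decoding.

We use the stacked matrices
\[
\tH_k:=[H_k\ \ G_k^r],\qquad \tG_k:=\begin{bmatrix}G_k\\ H_k^r\end{bmatrix}.
\]
For an $r\times N$ matrix $G$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries, define
\[
\phi_r(q):=\frac Nr\,\E\tr\Big[G^*G\Big(G^*G+\frac rqI\Big)^{-1}\Big],\qquad\phi_r(0):=0 .
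\]
This function is concave and increases to $N\min\{N,r\}/r$. The limiting region will be
\[
\mathcal P:=\Big\{(s_{12},s_{21}):\ 0\le s_{12},s_{21}\le \frac{N\min\{N,M\}}M,\ \ s_{12}+s_{21}\le\frac{N\min\{N,2M\}}M\Big\}.
\]

\section{Regularized Dual Channel Matching}\label{sec:dcm}
Take $L_1=L_2$ and Gaussian codebooks of covariance $\rho I$. For positive parameters $w,\nu,d_1,d_2$, put $D=\operatorname{diag}(d_1I_M,d_2I_M)$. Relay $k$ sends $t_k=W_kr_k$, where
\begin{equation}\label{eq:W}
W_k=\frac w{\sqrt K}\big(\tG_k^*D^2\tG_k+\nu I\big)^{-1}\big(d_1G_k^*H_k^*+d_2H_k^{r*}G_k^{r*}\big).
\end{equation}
The last factor equals $\tG_k^*D\tH_k^*$ and is a weighted form of the dual channel matching matrix of \cite{VH}. The factor before it is a regularized version of the channel inversion used in \cite{OBK}.

\begin{lemma}\label{lem:ach}
W.p.1 the following hold as $K\to\infty$.
\begin{enumerate}
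\item[(a)] For fixed $P_R$, the rates $R_{12}=R_{21}=\frac M2\log\big(K\rho\,\phi_{2M}(P_R/\kappa)\big)-o(1)$ are achievable.
\item[(b)] If $P_R\to\infty$, every point of $\mathcal P$ is a limit of points of $\mathcal S_K$.
\end{enumerate}
\end{lemma}
\begin{pf}
After removing its own signal, $T_2$ can decode at rate $\frac12\log\det(I+\rho A^*(I+\Sigma)^{-1}A)$, where $A=\sum_kG_kW_kH_k$ and $\Sigma=\sum_kG_kW_kW_k^*G_k^*$. The other direction is analogous.

Let $\Gamma=D\tG(\tG^*D^2\tG+\nu I)^{-1}\tG^*D$, so that $0\preceq\Gamma\preceq I$. By invariance under block diagonal unitaries,
\[
\E\Gamma=\operatorname{diag}(a_1I,a_2I),\qquad \E\Gamma^2=\operatorname{diag}(b_1I,b_2I),\qquad 0<b_i<a_i .
\]
Also $\E\tH^*\tH=NI$ and $\E(\tH^*\tH)^2=N(N+2M)I$. The strong law of large numbers gives $A/\sqrt K\to(wNa_1/d_1)I$ and $\Sigma\to(w^2Nb_1/d_1^2)I$. Hence the two normalized rates and the total relay power converge to
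\[
\frac{w^2N^2a_i^2}{d_i^2+w^2Nb_i}\quad(i=1,2),\qquad\text{and}\qquad \frac{\kappa w^2NM}{\nu}(a_1-b_1+a_2-b_2).
\]

For (a), take $q<P_R/\kappa$, $d_1=d_2=1$, $\nu=2M/q$ and $w^2N=1/(a_1-b_1)$. The power tends to $\kappa q<P_R$, and both normalized rates tend to $Na_1=\phi_{2M}(q)$. Now let $q\uparrow P_R/\kappa$.

For (b), any fixed parameters are eventually feasible. If $N\ge2M$, then $\mathcal P=[0,N]^2$ and (a) suffices. Let $N<2M$. As $w\to\infty$, the normalized rates tend to $Na_i^2/b_i\ge Na_i$. As $\nu\to0$, $\Gamma$ tends to a projection of rank $N$, so in the limit $M(a_1+a_2)=N$ and
\[
Ma_1=\E\sum_{j=1}^N\frac{d_1^2\theta_j}{d_1^2\theta_j+d_2^2(1-\theta_j)} .
\]
Here $\theta_j\in[0,1]$ are the eigenvalues of $G^*G(\tG^*\tG)^{-1}$, of which exactly $\min\{N,M\}$ are nonzero. This expression is continuous in $d_1/d_2$ and tends to $\min\{N,M\}$ as $d_1/d_2\to\infty$. By symmetry, $(Na_1,Na_2)$ covers the relative interior of the edge of $\mathcal P$ on which $s_{12}+s_{21}=N^2/M$. Every point of $\mathcal P$ is dominated by a point of that edge.
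\end{pf}

{\it Discussion:} Without the inverse in (\ref{eq:W}), and with $d_1=d_2$, the same calculation gives the normalized rate $N^2/(N+2M)$ as $P_R\to\infty$. The inverse raises this to $N^2/\max\{N,2M\}$. We show next that no relay operation does better.

\section{Upper Bound on the Capacity Region}\label{sec:up}
In this section signals are whole blocks, written in real coordinates and multiplied by $\sqrt2$. All noises are then standard Gaussian. We have $x_1,x_2\in\mathbb R^{2ML_1}$ and $y_1,y_2\in\mathbb R^d$ with $d=2ML_2$, and the power constraints read
\[
\E\|x_i\|^2\le2L_1P,\qquad \sum_k\E\|t_k\|^2\le2L_2P_R .
\]
A channel matrix also denotes the real form of its Kronecker product with $I_{L_1}$ or $I_{L_2}$.

We use Mehler's formula \cite{Jan}. If $n$ and $n'$ are jointly Gaussian standard vectors with $\E[nn'^T]=tI$, then conditioning a function of $n$ on $n'$ multiplies its Hermite component of degree $j$ by $t^j$.

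\subsection{Entropy of the Forwarded Noise}
The next lemma is a one-sided substitute for an entropic central limit theorem. In contrast to limit theorems in a fixed dimension, such as \cite{BM}, its error per coordinate does not depend on the dimension. The proof starts from the Gaussian rotation of Maurey and Pisier \cite{Pis} and from the regularity of smoothed densities, which was used for converses in \cite{PW}.

\begin{lemma}\label{lem:ent}
Let $n_1,\dots,n_K$ and $z\in\mathbb R^d$ be independent standard Gaussian vectors. Let $u_k\in\mathbb R^d$ be a zero mean function of $n_k$, and let $v=\sum_k\|u_k\|_2^2<\infty$. Let $C_k=\E[u_kn_k^T]\Pi_k$, where $\Pi_k$ is an orthogonal projection, and suppose that $\|C_k\|\le b$ for all $k$. Then
\[
h\Big(\sum_ku_k+z\Big)\ge h(z)+\frac12\log\det\Big(I+\sum_kC_kC_k^T\Big)-7bK^{1/4}(d+v).
\]
\end{lemma}
\begin{pf}
Take independent copies $n_k'$ of $n_k$. For $0\le\theta\le\pi/2$ put
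\[
u_k(\theta)=u_k-C_kn_k+C_k(n_k\cos\theta+n_k'\sin\theta),\qquad \xi_k=\frac{du_k(\theta)}{d\theta},
\]
and let $y_\theta=\sum_ku_k(\theta)+z$ and $\xi=\sum_k\xi_k$. The vector $u_k-C_kn_k$ is uncorrelated with $C_kn_k$. Therefore $\|u_k(\theta)\|_2=\|u_k\|_2$ and $\E[u_k(\theta)\xi_k^T]=0$. The vector $y_{\pi/2}$ contains $\sum_kC_kn_k'+z$ as an independent summand. It thus suffices to show that $h(y_{\pi/2})-h(y_0)\le7bK^{1/4}(d+v)$.

{\it Step 1: the derivative of the entropy.} Let $p$ be the density of $y_\theta$. The gradient of $-\log p$ at $y_\theta$ is $\psi=\E[z\,|\,y_\theta]$, and its Hessian is $I-\operatorname{Cov}(z\,|\,y_\theta)\preceq I$. Hence
\[
h(y_{\theta+\epsilon})\le-\E\log p(y_{\theta+\epsilon})\le h(y_\theta)+\epsilon\,\E\ip{\psi}{\xi}+O(\epsilon^2),
\]
uniformly in $\theta$. Summing over finer and finer partitions gives
\begin{equation}\label{eq:path}
h(y_{\pi/2})-h(y_0)\le\frac\pi2\sup_\theta\E\ip{\psi}{\xi}.
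\end{equation}

Fix $\theta$. Put $F=\E[\psi\psi^T]=\E[\psi z^T]$, so that $0\preceq F\preceq I$, and put $\chi=\psi-Fy_\theta$. Then $\chi$ is a function of $y_\theta$ and is orthogonal to every affine function of $z$. Since $\|\psi-Fz\|_2^2=\tr(F-F^2)\le d$ and $\E[y_\theta\xi^T]=0$, we have
\[
\|\chi\|_2\le\sqrt d+\sqrt v,\qquad \E\ip{\psi}{\xi}=\E\ip{\chi}{\xi}.
\]

{\it Step 2: replacing $\xi$ by functions of the receiver noise.} Let $m=\lceil\sqrt K\rceil$. Divide the indices $k$ into $m$ groups of size at most $m$. Write $z=z^{(1)}+\dots+z^{(m)}$ with independent Gaussian terms of covariance $I/m$. For $k$ in group $j$, put
\[
\eta_k=\E\big[\xi_k\,\big|\,u_k(\theta)+z^{(j)}\big],\qquad\bar\eta_k=\E\big[\eta_k\,\big|\,z^{(j)}\big].
\]
The vector $y_\theta$ is $u_k(\theta)+z^{(j)}$ plus a term independent of $(n_k,n_k',z^{(j)})$. So $\E\ip{\chi}{\xi_k}=\E\ip{\chi}{\eta_k}$.

A standard Gaussian vector $\zeta$ and any observation $o$ satisfy $\|\E[\zeta|o]\|_2^2\le2I(\zeta;o)$. This holds because a law with mean $\mu$ has relative entropy at least $\|\mu\|^2/2$ with respect to the standard Gaussian. Now $\xi_k$ is the image of $\zeta=(n_k,n_k')$ under a matrix of norm at most $b$, and $I(\zeta;u_k(\theta)+z^{(j)})\le\frac m2\|u_k\|_2^2$. Thus
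\[
\sum_k\|\eta_k\|_2^2\le b^2mv .
\]
Given $z^{(1)},\dots,z^{(m)}$, the vectors $\eta_k-\bar\eta_k$ are independent and have zero mean. Consequently
\begin{equation}\label{eq:incoh}
\Big\|\sum_k(\eta_k-\bar\eta_k)\Big\|_2\le b\sqrt{mv}.
\end{equation}

{\it Step 3: only affine functions of the noise survive.} The vector $y_\theta$ depends on $z^{(1)},\dots,z^{(m)}$ only through $z$. So $\E\ip{\chi}{\bar\eta_k}=\E\ip{\chi}{\E[\bar\eta_k|z]}$. The standard vectors $\sqrt m\,z^{(j)}$ and $z$ have correlation $m^{-1/2}$. By Mehler's formula, $\E[\bar\eta_k|z]$ is an affine function of $z$ plus a remainder of norm at most $\|\eta_k\|_2/m$. The affine part is orthogonal to $\chi$. The norms of the remainders add up to at most $m^{-1}\sqrt K\,b\sqrt{mv}\le b\sqrt{mv}$.

Together with (\ref{eq:incoh}), this gives $\E\ip{\psi}{\xi}\le2b\sqrt{mv}\,(\sqrt d+\sqrt v)$. Substitute in (\ref{eq:path}), and use $m\le2\sqrt K$ and $\sqrt v(\sqrt d+\sqrt v)\le\frac32(d+v)$.
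\end{pf}

\subsection{Linearizing the Relays}
We give the receiver two noisy copies of the other terminal's codeword. Predicting the relay signals from extra observations is the idea behind the intermediate cuts of \cite{ND}, and the copies are auxiliary receivers in the sense of \cite{GN}. The next lemma measures the quality of the prediction.

\begin{lemma}\label{lem:herm}
Let $n,e$ be standard Gaussian vectors, $\sigma=\|f(n)\|_2<\infty$ and $J=\E[f(n)n^T]$. Let $\|\Theta\|\le t\le\frac12$ and $\hat f(y)=\E f\big(y+(I-\Theta\Theta^T)^{1/2}n\big)$. Then
\[
\|\hat f(\Theta e)-\E f(n)-J\Theta e\|_2\le t^2\sigma,\qquad\|\nabla\hat f(\Theta e)-J\|_2\le2t\sigma .
\]
\end{lemma}
\begin{pf}
Choose orthonormal coordinates in which $(\Theta e)_i=t_ie_i$ with $0\le t_i\le t$. Expand $f=\sum_af_a\mathrm{He}_a$ in orthonormal Hermite polynomials, so that $\sum_a\|f_a\|^2=\sigma^2$. Let $1_i$ be the $i$th unit multi-index. By Mehler's formula in each coordinate,
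\[
\hat f(\Theta e)=\sum_af_a\Big(\prod_lt_l^{a_l}\Big)\mathrm{He}_a(e),\qquad
\partial_i\hat f(\Theta e)=\sum_{a:\,a_i\ge1}f_a\sqrt{a_i}\Big(\prod_lt_l^{(a-1_i)_l}\Big)\mathrm{He}_{a-1_i}(e).
\]
The terms with $|a|\le1$ are the ones subtracted in the statement. For $|a|\ge2$, use $t^{2|a|}\le t^4$ and $|a|\,t^{2|a|-2}\le2t^2$.
\end{pf}

Fix a code, and define the following functions of the codeword pair $(x_1,x_2)$:
\[
V=\sum_k\E\big[\|t_k\|^2\,\big|\,x_1,x_2\big],\qquad J_k^\circ=\E\big[t_kn_k^T\,\big|\,x_1,x_2\big],\qquad J_k=J_k^\circ\Pi_k .
\]
Here $\Pi_k$ projects onto the span of the right singular vectors of $J_k^\circ$ whose singular values are at most $K^{-1/3}$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_k\big\|\E[t_k|x_1,x_2]\big\|^2+\sum_k\|J_k^\circ\|_F^2\le V,\qquad \E V\le2L_2P_R .
\end{equation}
The matrices $J_k$ are the same for both directions of communication. For the direction $T_1\to T_2$, put
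\begin{equation}\label{eq:AS}
A=\sum_kG_kJ_kH_k,\qquad\Sigma=\sum_kG_kJ_kJ_k^TG_k^T,\qquad\Psi=\frac1K(I+\Sigma)^{-1/2}AA^T(I+\Sigma)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:lin}
Suppose that all channel matrices have norm at most $\log K$, and that $K$ exceeds a constant depending only on $M,N,P$. Let $\delta_K=(1+P_R)K^{-1/21}$. Then every code satisfies
\begin{align}
h(y_2|x_1,x_2)&\ge h(z_2)+\tfrac12\E\log\det(I+\Sigma)-\delta_KL,\label{eq:noise}\\
I(x_1;y_2|x_2)&\le ML_1\log(\rho K^{2/5})+ML_2\log K^{3/5}+\tfrac12\E\log\det(\Psi+K^{-1/5}I)+\delta_KL.\label{eq:info}
\end{align}
\end{lemma}
\begin{pf}
Write $U=(1+P_R)L$. Given $(x_1,x_2)$, apply Lemma \ref{lem:ent} with $u_k=G_k(t_k-\E[t_k|x_1,x_2])$, $C_k=G_kJ_k$ and $b=K^{-1/3}\log K$. Here $v\le V\log^2K$. After averaging, the error term is $\tO(K^{-1/12}U)$. This proves (\ref{eq:noise}).

{\it Side information.} Let $\tau=K^{-2/5}$ and $\tau_0=K^{-3/10}$. Put $w=x_1+\sqrt\tau\,e$ and $w_0=x_1+\sqrt{\tau_0}\,e_0$, where $e,e_0$ are standard Gaussian and independent of everything else. Then
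\begin{align}
I(x_1;y_2|x_2)&\le I(x_1;w,w_0)+h(y_2|w,w_0,x_2)-h(y_2|x_1,x_2),\label{eq:split}\\
I(x_1;w,w_0)&\le ML_1\log(1+\rho/\tau+\rho/\tau_0)=ML_1\log(\rho K^{2/5})+\tO(K^{-1/10}L).\label{eq:side}
\end{align}

{\it Prediction.} Let $f_k$ be the map used by relay $k$, and define
\[
f_{k,\tau}(y)=\E f_k\big(y+(I-\tau H_kH_k^T)^{1/2}n_k\big).
\]
From the side information and $x_2$ the receiver can compute
\[
\hat y=\sum_kG_kf_{k,\tau}(H_kw+G_k^rx_2),\qquad\hat A=\sum_kG_k\nabla f_{k,\tau_0}(H_kw_0+G_k^rx_2)H_k .
\]
Let $\bar y=\E[y_2|x_1,x_2]$ and $A^\circ=\sum_kG_kJ_k^\circ H_k$. Condition on $(x_1,x_2)$ and apply Lemma \ref{lem:herm} to $n\mapsto f_k(H_kx_1+G_k^rx_2+n)$, once with $\Theta=\sqrt\tau H_k$ and once with $\Theta=\sqrt{\tau_0}H_k$. Summing over $k$ with the Cauchy--Schwarz inequality, and then averaging, gives
\begin{equation}\label{eq:pred}
\|\hat y-\bar y-\sqrt\tau A^\circ e\|_2^2=\tO(K^{1/5}U),\qquad\|\hat A-A^\circ\|_2^2=\tO(K^{7/10}U).
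\end{equation}
The relays are independent given the codewords, so $\|y_2-\bar y\|_2^2=\tO(U)$. Since $e$ is independent of $(A^\circ,\hat A)$, it follows that
\[
y_2-\hat y=-\sqrt\tau\hat Ae+\omega,\qquad\|\omega\|_2^2=\tO(K^{3/10}U).
\]

{\it Entropy of the received signal.} Put $Q=\tau\hat A\hat A^T+K^{2/5}I$. The independence of $e$ and $\hat A$ gives $\|Q^{-1/2}\sqrt\tau\hat Ae\|_2^2\le d$. Hence
\[
\|Q^{-1/2}(y_2-\hat y)\|_2^2\le\big(\sqrt d+K^{-1/5}\|\omega\|_2\big)^2=d+\tO(K^{-1/20}U).
\]
Bound the conditional entropy by the cross entropy with the Gaussian law of mean $\hat y$ and covariance $Q$. With $\Phi(B):=\frac12\log\det(K^{-1}BB^T+K^{-1/5}I)$, this yields
\begin{equation}\label{eq:sig}
h(y_2|w,w_0,x_2)\le h(z_2)+ML_2\log K^{3/5}+\E\Phi(\hat A)+\tO(K^{-1/20}U).
\end{equation}

The gradient $(BB^T+K^{4/5}I)^{-1}B$ of $\Phi$ has operator norm at most $K^{-2/5}$. So $\Phi$ is $K^{-2/5}$-Lipschitz in the nuclear norm. By (\ref{eq:pred}),
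\[
\E\|\hat A-A^\circ\|_*\le\sqrt d\,\|\hat A-A^\circ\|_2=\tO(K^{7/20}U).
\]
Every nonzero singular value of $J_k^\circ-J_k$ exceeds $K^{-1/3}$. Thus $\|J_k^\circ-J_k\|_*\le K^{1/3}\|J_k^\circ\|_F^2$, and (\ref{eq:bessel}) gives $\E\|A^\circ-A\|_*=\tO(K^{1/3}U)$. We may therefore replace $\hat A$ by $A$ in (\ref{eq:sig}). Finally,
\[
\Phi(A)-\tfrac12\log\det(I+\Sigma)=\tfrac12\log\det\big(\Psi+K^{-1/5}(I+\Sigma)^{-1}\big)\le\tfrac12\log\det(\Psi+K^{-1/5}I).
\]
Substitute (\ref{eq:side}), (\ref{eq:sig}) and the noise bound into (\ref{eq:split}). The total error is $\tO(K^{-1/20}U)$, which is at most $\delta_KL$ for large $K$.
\end{pf}

\subsection{The Linearized Network}
The matrices $J_k$ may mix all the channel uses of a slot, and they may depend on all the channels. We now show that this freedom gives no advantage.

\begin{lemma}\label{lem:trace}
Let $r\in\{M,2M\}$, and let $H_k\in\mathbb C^{N\times r}$ and $G_k\in\mathbb C^{r\times N}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. W.p.1 the following holds for all large $K$, simultaneously for all $L_1,L_2$ and all real $2NL_2\times2NL_1$ matrices $J_k$. With $A,\Sigma$ as in (\ref{eq:AS}) and $q=\sum_k\|J_k\|_F^2/(2L_2)$,
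\[
\tr\big[A^T(I+\Sigma)^{-1}A\big]\le2rL_2K\Big(\phi_r(q)+(1+\sqrt q)K^{-1/(21MN)}\Big).
\]
\end{lemma}
\begin{pf}
We may assume $A\ne0$. Completing the square gives
\begin{equation}\label{eq:var}
\tr\big[A^T(I+\Sigma)^{-1}A\big]=\max_D\big\{2\tr(DA)-\tr[D(I+\Sigma)D^T]\big\}.
\end{equation}
Let $D$ be the maximizer and $\nu=\|D\|_F^2/(2L_2q)$. Then (\ref{eq:var}) equals
\[
\sum_k\Big(2\tr(DG_kJ_kH_k)-\|DG_kJ_k\|_F^2-\nu\|J_k\|_F^2\Big).
\]
Maximizing each term over $J_k$ bounds this by $2L_2\sum_kg(H_k,G_k)$, where
\[
g(H,G)=\frac{\tr(H\Gamma H^T)}{2L_2},\qquad\Gamma=I-(I+BB^T)^{-1},\qquad B=DG/\sqrt\nu .
\]

{\it The mean of $g$.} Hold $D$ and $\nu$ fixed, and let $(H,G)$ be a fresh Gaussian pair. Since $\E H^TH=NI$, we have $\E g=N\,\E\tr\Gamma/(2L_2)$. With $S=D^TD/\nu$,
\[
\E\tr\Gamma=\E\tr\big[I-(I+G^TSG)^{-1}\big].
\]
This is concave in $S$. It is also invariant under conjugation of $S$ by the real form of $U_1\otimes U_2$, for unitary $U_1,U_2$ of sizes $r$ and $L_2$. These matrices act irreducibly on $\mathbb R^{2rL_2}$, so averaging over them turns $S$ into a multiple of the identity. That multiple is $q/r$, because $\tr S=2L_2q$. Jensen's inequality gives $\E g\le r\phi_r(q)$.

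{\it Uniformity in $D$.} Let $B',\Gamma'$ correspond to another matrix $G'$. We have
\[
\Gamma-\Gamma'=(I+B'B'^T)^{-1}\big[(B-B')B^T+B'(B-B')^T\big](I+BB^T)^{-1},
\]
and $\|(I+BB^T)^{-1}B\|\le\frac12$. Hence $\|\Gamma-\Gamma'\|_F\le\|B-B'\|_F\le\sqrt{2L_2q}\,\|G-G'\|$. Also $0\preceq\Gamma\preceq I$, and $\Gamma$ has rank at most $2NL_2$. So $\|\Gamma-\Gamma'\|_*\le L_2\sqrt{8Nq}\,\|G-G'\|$.

Regard $(H,G)$ as a point of $\mathbb R^{4rN}$. By these bounds, on the box $[-\log K,\log K]^{4rN}$ the function $g$ is $\tO(1)$ and has Lipschitz constant $\tO(1+\sqrt q)$. Neither bound depends on $D$, $L_1$ or $L_2$.

Divide the box into $\tO(K^{2/5})$ cubes of side at most $K^{-1/(20MN)}$. By Gaussian tail bounds, Hoeffding's inequality and the Borel--Cantelli lemma, two things hold w.p.1 for large $K$. All $K$ channel pairs lie in the box, and the empirical frequency of each cube is within $K^{-1/2}\log K$ of its probability. On this event, since $g\ge0$,
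\[
\frac1K\sum_kg(H_k,G_k)\le\E g+\tO\big((1+\sqrt q)K^{-1/(20MN)}\big)+\tO(K^{-1/10})
\]
for every $D$ at once. The lemma follows.
\end{pf}

\subsection{Capacity Region}
\begin{thm}\label{thm:main}
Fix $M,N$ and $P>0$, and let $0<P_R=P_R(K)\le K^{1/(25MN)}$. W.p.1 the following hold as $K\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly over $(s_{12},s_{21})\in\mathcal S_K$,
\[
s_{12},s_{21}\le\phi_M(P_R)+o(1),\qquad s_{12}+s_{21}\le2\phi_{2M}(P_R)+o(1).
\]
\item[(b)] If $P_R\to\infty$, then $\mathcal S_K\to\mathcal P$ in Hausdorff distance. In particular,
\[
C_{\rm sum}=M\log\frac{KPN\min\{N,2M\}}{2M^2}+o(1).
\]
\item[(c)] If $P_R$ is fixed, then
\[
M\log\big(K\rho\,\phi_{2M}(P_R/\kappa)\big)-o(1)\le C_{\rm sum}\le M\log\big(K\rho\,\phi_{2M}(P_R)\big)+o(1).
\]
\end{enumerate}
\end{thm}
\begin{pf}
W.p.1 the hypothesis of Lemma \ref{lem:lin} holds for large $K$, and $\delta_K\to0$. Fix a code. We may assume $L_0:=\min\{L_1,L_2\}\ge1$. Put $\Delta=|L_1-L_2|$ and $\bar s_{12}=\E\tr\Psi/d$. Define $\bar s_{21}$ in the same way for the other direction.

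The rank of $\Psi$ is at most $2ML_0$. By concavity of the logarithm,
\[
\tfrac12\E\log\det(\Psi+K^{-1/5}I)\le ML_0\log\Big(\frac{L_2}{L_0}\bar s_{12}+K^{-1/5}\Big)-\frac M5(L_2-L_0)\log K .
\]
Substitute this in (\ref{eq:info}) and use $L_0\log(L_2/L_0)\le\Delta$. We obtain
\[
I(x_1;y_2|x_2)\le ML_0\log\big(K\rho(\bar s_{12}+K^{-1/5})\big)+M\Delta\Big(\frac25\log K+1+|\log\rho|\Big)+\delta_KL .
\]
For large $K$ the last bracket is at most $\frac12\log(\rho K^{9/10})$. Since $L_0+\Delta/2=L/2$, every division of time satisfies
\begin{equation}\label{eq:rate}
\frac1LI(x_1;y_2|x_2)\le\frac M2\log\big(K\rho(\bar s_{12}+K^{-1/10})\big)+\delta_K .
\end{equation}
The same bound holds in the other direction.

Apply Lemma \ref{lem:trace} with $r=M$ for each codeword pair. By (\ref{eq:bessel}) we have $\E q\le P_R$. Since $\phi_M$ and the square root are concave and increasing, $\bar s_{12}\le\phi_M(P_R)+o(1)$, and likewise for $\bar s_{21}$.

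Next form $\widetilde A$ and $\widetilde\Sigma$ as in (\ref{eq:AS}) from the stacked channels $\tH_k,\tG_k$ and the same $J_k$. Their diagonal blocks are the matrices $A$ and $\Sigma$ of the two directions. Restricting $D$ in (\ref{eq:var}) to be block diagonal gives
\[
Kd\,(\bar s_{12}+\bar s_{21})\le\E\tr\big[\widetilde A^T(I+\widetilde\Sigma)^{-1}\widetilde A\big].
\]
Lemma \ref{lem:trace} with $r=2M$ now gives $\bar s_{12}+\bar s_{21}\le2\phi_{2M}(P_R)+o(1)$.

All these error terms are uniform over codes. By Fano's inequality, the left side of (\ref{eq:rate}) is at least $R_{12}$, up to a term that vanishes as $L\to\infty$. This proves (a).

Part (b) follows from (a), the bound $\phi_r\le N\min\{N,r\}/r$, Lemma \ref{lem:ach}(b) and the compactness of $\mathcal P$. Part (c) follows from (a), Lemma \ref{lem:ach}(a) and the inequality $s_{12}s_{21}\le(s_{12}+s_{21})^2/4$.
\end{pf}

{\it Discussion:} Part (c) concerns the setting of \cite[Theorem 1]{VH}. Its two constants differ by at most $M\log\kappa$, which tends to zero with $P$. For fixed $P$ the difference also tends to zero as $P_R\to\infty$. The upper constant is always strictly below that of the broadcast cuts with equal phases, which is obtained by replacing $\phi_{2M}$ with $N$.

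Part (b) also gives the one-way capacity, $\frac M2\log(KPN\min\{N,M\}/M^2)+o(1)$. For $N\ge M$ this agrees with \cite{OBK}, now with a free division of time. For $N<M$ it is strictly below the broadcast cut.

When $P_R=K^\beta$ with $0<\beta\le1/(25MN)$, the improvement is of order $\log K$. The two cuts used in \cite{VH}, optimized over the division of time, then allow $\frac{1+\beta}{2+\beta}M\log K$ in each direction. Theorem \ref{thm:main} shows that the coefficient of $\log K$ stays at $M/2$.

\section{Amplify and Forward at Fixed Powers}\label{sec:fixed}
The gap in Theorem \ref{thm:main}(c) arises because the upper bound charges the relays only for the noise that they forward. Without fading we can charge them for the signal as well, and the gap closes.

\subsection{The Symmetric Diamond Network}
\begin{thm}\label{thm:diamond}
Let $M=N=1$, let all channel gains equal $1$, let $T_2$ be silent, and let $L_1=L_2$. For all fixed $P,P_R>0$, the capacity from $T_1$ to $T_2$ is
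\[
\frac12\log\frac{KPP_R}{1+P+P_R}+o(1).
\]
\end{thm}
\begin{pf}
AF with squared gain $P_R/(K(1+P))$ at every relay gives the signal to noise ratio $KPP_R/(1+P+P_R)$.

For the converse, put $R=I(x_1;y_2)/L$, and let $\lambda$ be a uniformly chosen eigenvalue of the random matrix $\Sigma=\sum_kJ_kJ_k^T$. By (\ref{eq:bessel}), $\E\lambda\le P_R$. Put $\mu=\lambda+K^{-1/5}(1+\lambda)$. Then $\E\mu=\E\lambda+o(1)$ and $1+\mu=(1+\lambda)(1+K^{-1/5})$.

Since $A=\sum_kJ_k$, the Cauchy--Schwarz inequality gives $AA^T\preceq K\Sigma$. Hence $\Psi\preceq\Sigma(I+\Sigma)^{-1}$, and (\ref{eq:info}) yields
\begin{equation}\label{eq:d1}
2R-\log K\le\log P+\E\log\frac\mu{1+\mu}+o(1).
\end{equation}
Next, (\ref{eq:bessel}) gives
\[
\E\|y_2\|^2\le d+\E V+K\sum_k\E\big\|\E[t_k|x_1]\big\|^2\le d(1+P_R)+Kd(P_R-\E\lambda).
\]
The Gaussian bound on $h(y_2)$, together with (\ref{eq:noise}), yields
\begin{equation}\label{eq:d2}
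2R-\log K\le\log\big(P_R-\E\mu+o(1)\big)-\E\log(1+\mu)+o(1).
\end{equation}

Let $\mu_0=P_R/(1+P)$, and let $\theta\in(0,1)$ solve $\theta-(1-\theta)/P=\mu_0/(1+\mu_0)$. Bound the first logarithm in (\ref{eq:d2}) by its tangent at $P_R-\mu_0=P\mu_0$. Adding $\theta$ times (\ref{eq:d1}) to $1-\theta$ times (\ref{eq:d2}) gives
\[
2R-\log K\le\log P+(1-\theta)\log\mu_0+\E\Big[\theta\log\mu-\log(1+\mu)-(1-\theta)\frac{\mu-\mu_0}{P\mu_0}\Big]+o(1).
\]
The bracket is concave in $\log\mu$. By the choice of $\theta$, it is stationary at $\mu=\mu_0$. The right side is therefore at most $\log\frac{P\mu_0}{1+\mu_0}+o(1)=\log\frac{PP_R}{1+P+P_R}+o(1)$. Fano's inequality completes the proof.
\end{pf}

\subsection{Strong Terminals}
For the fading channel, the multiple access cut limits the sum rate of AF, which has $L_1=L_2$, to $M\log(KNP_R/M)+o(1)$, however large $P$ is. The next result shows that AF is therefore not always optimal up to $o(1)$. It uses the superposition of an amplified layer and a decoded layer, an idea from \cite{CADF}.

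\begin{thm}\label{thm:df}
Fix $M,N,P_R$. There is a constant $c$ such that for all large $P$, w.p.1,
\[
\liminf_{K\to\infty}\,(C_{\rm sum}-M\log K)\ge\tfrac16\log P-c .
\]
\end{thm}
\begin{pf}
Call relay $k$ good if $\|\tH_k\|_F\le2$ and the first columns of $H_k$ and $G_k^r$ have norm at least $1$. This event has positive probability and is independent of $\tG_k$. All other relays stay silent.

Each terminal sends the sum of two Gaussian codewords. One has covariance $I/M$. The other has power $P-1$ and rate $\frac13\log P$, and is sent from the first antenna. A good relay sees the two strong codewords through a multiple access channel with noise covariance at most $5I$. For large $P$ we have $\log(1+(P-1)/5)>\frac23\log P$, so it can decode and subtract both.

For $L_1$ uses, the good relays multiply what remains by $wK^{-1/2}\tG_k^*\tH_k^*$. The constant $w$ is small enough for the power constraint and does not depend on $P$. The gain from $T_1$ to $T_2$, divided by $\sqrt K$, tends to the positive definite matrix $wN\,\E[H^*H\mathbf 1_{\rm good}]$. The forwarded noise stays bounded. This layer therefore carries $M\log K-c$ nats per use in each direction, with $c$ independent of $P$.

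For $L_3$ further uses, the good relays send $wK^{-1/2}(G_k^*u_1+H_k^{r*}u_2)$, where $u_1,u_2$ are unit power Gaussian codewords for the two decoded messages. Each terminal removes the codeword it knows. After increasing $c$ if needed, this also carries $M\log K-c$ nats per use. So $L_3/L_1=\log P/(3(M\log K-c))$ suffices, and each direction has rate
\[
\frac{M\log K-c+\frac13\log P}{2+L_3/L_1}=\frac{M\log K-c}2+\frac{\log P}{12}+o(1).
\]
\end{pf}

{\it Discussion:} The full-duplex symmetric diamond network has twice the capacity in Theorem \ref{thm:diamond}. So when the source power and the total relay power are fixed, the constant gap between AF and the upper bound of \cite{ND} can be replaced by $o(1)$. Theorem \ref{thm:df} shows that, with a free division of time, any formula for the constant that is valid at all powers must account for decoding at the relays.

\section{Conclusion}\label{sec:conc}
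We showed that a large network of relays with limited total power obeys the upper bound of its linearization, whatever operations the relays perform. When the total relay power grows slowly with $K$, this determines the capacity region of the two-phase two-way relay channel up to $o(1)$, and regularized dual channel matching attains it. At fixed relay power it determines the constant in the sum capacity in the limit of weak terminals. It also determines the constant of the symmetric diamond network at all powers.

Three questions remain open. The first is the exact constant of the fading channel for general fixed $P$ and $P_R$. The second is the case of a fixed power at each relay. The total power is then of order $K$, outside the range of Theorem \ref{thm:main}, and for a free division of time we only know that the coefficient of $\log K$ lies between $M/2$ and $2M/3$. The third is whether feedback between slots can change the constant.

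\end{document}
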